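# Distributed additive spanners from one counting inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bounds of Censor-Hillel, Kavitha, Paz and Yehudayoff for building purely additive spanners in the CONGEST model. Earlier proofs classify shortest paths by how many of their edges are missing from an initial subgraph. We never count missing edges. We add a path only if it avoids the neighbourhood of a random sample, and we bound the union of all added paths by one application of Cauchy–Schwarz. Stretch and running time then hold with certainty, and several size bounds improve.

## 1. Results and previous work

Let $G=(V,E)$ be a connected, unweighted, undirected graph with $n\ge2$ vertices, diameter $D$ and distance function $d$. A subgraph $H$ has *error $+\beta$* on a pair $(u,v)$ if $d_H(u,v)\le d(u,v)+\beta$.

In the CONGEST model, each vertex sends $O(\log n)$ bits to each neighbour per round, and finally outputs its incident edges of $H$. The input may include a set $S$ of $\sigma\ge1$ sources, or a set $\mathcal P$ of $p\ge1$ pairs with $\tau$ distinct endpoints. A vertex knows whether it is a source and which pairs contain it. "W.h.p." means with probability at least $1-n^{-\gamma}$, for any chosen constant $\gamma$.

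**Theorem 1.** *The following spanners can be built in CONGEST. The error and round bounds always hold, and the edge bounds hold w.h.p. Edge and round bounds are up to constant factors.*

| | Error | Pairs | Edges in [1] | Edges here | Rounds |
|---|---|---|---|---|---|
| (a) | $+2$ | $S\times V$ | $n^{5/4}\sigma^{1/4}\log^{3/4}n$ | $n^{5/4}\sigma^{1/4}\log^{1/2}n$ | $\sigma+D$ |
| (b) | $+2$ | $\mathcal P$ | $np^{1/3}\log^{2/3}n$ | $np^{1/3}\log^{1/3}n$ | $\tau+D$ |
| (c) | $+4$ | all | $n^{7/5}\log^{4/5}n$ | same | $n^{3/5}\log^{1/5}n+D$ |
| (d) | $+4$ | $\mathcal P$ | $np^{2/7}\log^{6/7}n$ | $np^{2/7}\log^{3/7}n$ | $\tau+D$ |
| (e) | $+2$ | $S\times S$ | $n\sigma^{2/3}\log^{2/3}n$ | $n\sigma^{1/2}\log n$ | $\sigma+D$ |
| (f) | $+6$ ($+8$ in [1]) | all | $n^{15/11}\log^{10/11}n$ | same | $n^{7/11}\log^{1/11}n+D$ |

Row (a) strengthens Theorem 1 of [1], whose analysis underlies the other constructions there. We prove it in Sections 2 and 3, and the remaining rows follow from the same lemmas.

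**Previous proofs.** The algorithms of [1] adapt sequential constructions of Chechik [2], Kavitha and Varma [3], and Kavitha [4]. The simplest later treatments I know are these:

- Bodwin [5] proves the sequential pairwise bounds $O(np^{1/3})$ and $O(np^{2/7})$, using Knudsen's initialization [6].
- Al-Dhalaan [7] builds the $+4$ all-pairs spanner by reweighting edges.
- Censor-Hillel, Paz and Ravid [8] build a $+6$ spanner in CONGEST using a new weighted multi-source BFS.

Sharper sequential pairwise bounds are now known in some ranges, by longer arguments [9].

The treatments above first build a sparse subgraph and then control how many edges each path adds to it. In [1], this takes a threshold on missing edges, a passage from missing edges to distinct clusters, distributed counters and several Chernoff bounds. The path-buying analysis is then redone for error $+4$.

**What is new.** Those steps disappear.

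- Lemma 1 bounds the union of the added paths directly. It contains the only tail estimate in the proof.
- Lemma 2 uses no initial subgraph, clusters, edge weights or path threshold. It is proved once and gives (a)–(d).
- Rows (e) and (f) use the same operation with a random vertex order. They need neither weighted BFS nor consistently chosen shortest paths.

Random BFS roots, random centres and the addition of path prefixes and suffixes come from [2–4]. Sampling at many scales appears in [8, 10, 11]. Convexity has been used to count edges in other ways [6, 12]. The contribution here is the rule for choosing paths, together with its analysis.

For completeness, Section 6 proves the lower bound of [1] directly. The counting idea used there is known.

## 2. The counting lemma

Write $N[A]$ for the set of vertices in or adjacent to $A$. Logarithms are base 2. For real $k\ge1$, a *sample of size $k$* is a uniformly random set of $\min\{\lceil k\rceil,n\}$ vertices.

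For each $s\in V$, let $T_s$ be the BFS tree rooted at $s$ in which each vertex takes the eligible parent of smallest identifier. Let $P(s,v)$ be its path from $s$ to $v$. A *tree path* is a subpath of some $P(s,v)$, possibly a single vertex. There are at most $n^3$ tree paths. They are shortest paths, and they depend on no random choice.

The *volume* of a path is $\operatorname{vol}(P)=\sum_{v\in P}\deg v$. A path is *clear of $X$* if it has no vertex in $N[X]$.

**Lemma 1.**

1. *If $X$ is a sample of size $k$, then w.h.p. every tree path clear of $X$ has volume $O(n\log n/k)$.*
2. *Take any paths of total volume $W$, and extend each by at most one edge at one end. Their union has at most $\sqrt{nW}$ edges.*

*Proof.* (1) A vertex lies in $N[v]$ for at most three vertices $v$ of a shortest path $P$, since any two such $v$ are within distance 2. Hence $|N[P]|\ge \operatorname{vol}(P)/3$, and
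$$\Pr[P\text{ is clear of }X]\le(1-|N[P]|/n)^k\le e^{-k\operatorname{vol}(P)/(3n)}.$$
This is at most $n^{-\gamma-3}$ when $\operatorname{vol}(P)\ge3(\gamma+3)n\ln n/k$. Take a union bound over the tree paths.

(2) Orient each path towards its extension, if it has one, and charge each edge to its tail. If $v$ lies on $t_v$ of the unextended paths, it is charged at most $\min\{t_v,\deg v\}\le\sqrt{t_v\deg v}$ distinct edges. By Cauchy–Schwarz,
$$\sum_v\sqrt{t_v\deg v}\le\sqrt{n\sum_vt_v\deg v}=\sqrt{nW}.\qquad\square$$

So w.h.p. **every** choice of at most $q$ tree paths clear of $X$, each extended by at most one edge, uses
$$O\big(n\sqrt{q\log n/k}\big)\tag{1}$$
edges. The choice may depend on $X$.

## 3. The sourcewise spanner

We use two standard CONGEST routines, which are justified in Section 5.

- In $O(D)$ rounds, the network can compute and announce counts such as $n,\sigma,p,\tau$, and can draw a sample.
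- For any set $S$, it can build all trees $T_s$ with $s\in S$ in $O(|S|+D)$ rounds. In the same time it can *sweep* all of them. In a downward sweep, each vertex sends one message to its children after hearing from its parent. An upward sweep is the reverse.

Our constructions share one operation. Here and below, "the edge $vc$" is omitted if $v=c$.

> **Link$(s,c,X)$.** Among the vertices $v\in N[c]$ for which $P(s,v)$ is clear of $X$, choose one nearest to $s$. Add $P(s,v)$ and the edge $vc$ to $H$. If there is no such vertex, do nothing.

By the choice of a nearest vertex, after this operation
$$v\in N[c]\ \text{ and }\ P(s,v)\text{ clear of }X\quad\Longrightarrow\quad d_H(s,c)\le d(s,v)+1.\tag{2}$$

**Lemma 2.** *Let $Q\subseteq S\times V$ consist of $q\ge1$ pairs, with each pair $(s,c)$ known to $c$. In $O(|S|+D)$ rounds we can build a subgraph $H$, with $O(n(q\log n)^{1/3})$ edges w.h.p., such that*
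$$d_{H+vc}(s,v)\le d(s,v)+2\qquad\text{for all }(s,c)\in Q\text{ and all }v\in N[c].$$

*Proof.* Put $h=(q\log n)^{1/3}$. If $|S|\le h$, output the trees $T_s$ for $s\in S$. Otherwise:

> Draw a sample $R$ of size $h$. Add $T_r$ for every $r\in R$. Run Link$(s,c,R)$ for every $(s,c)\in Q$.

*Error.* If $P(s,v)$ is clear of $R$, use (2) and then the edge $cv$. If not, some vertex of $P(s,v)$ is within distance 1 of some $r\in R$. Then $T_r$ joins $s$ to $v$ by a walk of length $d(s,r)+d(r,v)\le d(s,v)+2$.

*Size.* By (1), there are $O(nh+n\sqrt{q\log n/h})=O(nh)$ edges w.h.p.

*Rounds.* Since $|R|\le|S|$, the trees rooted in $S\cup R$ take $O(|S|+D)$ rounds. One round tells each vertex whether it is in $N[R]$. A one-bit downward sweep then tells each $v$ which paths $P(s,v)$ are clear. In $O(|S|)$ rounds, neighbours exchange these bits and their depths, and each $c$ sends the name $s$ to the vertex it chooses for $(s,c)$. A one-bit upward sweep marks the paths above the chosen vertices. $\square$

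**Proof of (b).** Orient the pairs of $\mathcal P$ by identifier. Apply Lemma 2 with $Q=\mathcal P$, with $S$ the set of endpoints, and with $v=c$. $\square$

The other applications use the following standard step.

> **Cover$(k)$.** Draw a sample $C$ of size $k$, and call the vertices of $N[C]$ *covered*. Each covered $v$ picks a centre $c(v)\in C\cap N[v]$ and adds the edge $vc(v)$.

This adds at most $n$ edges. An uncovered vertex is a one-vertex tree path clear of $C$. By Lemma 1(1), w.h.p. the number of edges incident to uncovered vertices is therefore
$$O(n^2\log n/k).\tag{3}$$

**Proof of (a).** Run Cover$(k)$, add all edges at uncovered vertices, and apply Lemma 2 to $Q=S\times C$. This takes $O(\sigma+D)$ rounds. The centres learn $S$ when the trees are built.

Given $s\in S$ and $u\in V$, follow a shortest path from $u$ towards $s$ until reaching $s$ or a covered vertex $v$. All edges traversed are in $H$. In the second case, Lemma 2 for the pair $(s,c(v))$ gives $d_H(s,v)\le d(s,v)+2$. So the error on $(s,u)$ is at most 2.

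W.h.p. the number of edges is
$$O\big(n^2\log n/k+n(\sigma k\log n)^{1/3}\big).$$
For $k=n^{3/4}\sigma^{-1/4}\log^{1/2}n$, both terms equal $n^{5/4}\sigma^{1/4}\log^{1/2}n$. $\square$

**Remark.** The method also gives the logarithm-free $O(np^{1/3})$ bound proved in [5], without initialization or iteration. Take $h=p^{1/3}$, and add the trees rooted in $R$ and every clear path $P(u,v)$ with $(u,v)\in\mathcal P$. The error is at most 2, as above. A path of volume $x$ contributes at most $xe^{-hx/(3n)}\le3n/h$ to the expected total volume. By Lemma 1(2) and Jensen's inequality, the expected size is at most $n\lceil h\rceil+n\sqrt{3p/h}=O(np^{1/3})$.

## 4. The remaining spanners

### Error +4

Run Cover$(k)$ and apply Lemma 2 to $Q=C\times C$. This takes $O(k+D)$ rounds and w.h.p. adds $O(n(k^2\log n)^{1/3})$ edges. Any two covered vertices $x,y$ now satisfy
$$d_H(x,y)\le1+d_H(c(x),y)\le d(c(x),y)+3\le d(x,y)+4.$$

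Define the two *ends* of a path as its portions from each endpoint to the nearest covered vertex on the path. If no vertex on it is covered, both ends are the whole path. To get error $+4$ on $(u,v)$, it now suffices to add the ends of $P(u,v)$.

**Proof of (c).** Add all edges at uncovered vertices. This adds the ends of every path. For $k=n^{3/5}\log^{1/5}n$, the bound (3) is $O(n^{7/5}\log^{4/5}n)$, and Lemma 2 contributes $O(n^{7/5}\log^{7/15}n)$. $\square$

**Proof of (d).** Put $k=(p^3\log n)^{1/7}$.

Suppose first that $\tau<k$. Since $p\le\tau^2$, we have $\tau^7<\tau^6\log n$, so $p<\log^2n$. Hence $\tau<k<p^{2/7}\log^{3/7}n$, and the BFS trees of all endpoints meet the required bounds.

Otherwise, run the construction above and add the ends of $P(u,v)$ for each $(u,v)\in\mathcal P$. An end with at least one edge is a tree path clear of $C$, extended by at most one edge. By (1), w.h.p. the total size is
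$$O\big(n\sqrt{p\log n/k}+n(k^2\log n)^{1/3}\big)=O(np^{2/7}\log^{3/7}n).$$

It remains to mark the ends. The edge from $w$ to its parent $w'$ in $T_u$ is needed exactly when the subtree of $w$ contains a vertex $v$ such that $(u,v)\in\mathcal P$ and either $P(u,w')$ or the tree path from $w$ to $v$ is clear. A downward sweep decides whether $P(u,w')$ is clear. An upward sweep decides whether the subtree contains a partner of $u$, and whether it contains one joined to $w$ by a clear tree path. Since $k\le\tau$, the total time is $O(\tau+D)$. $\square$

### Linking in random order

**Proof of (e).** The construction is one line.

> Order the vertices randomly as $c_1,\dots,c_n$, and run Link$(s,c_i,\{c_1,\dots,c_{i-1}\})$ for all $s\in S$ and all $i$.

*Error.* Fix $s,t\in S$. Take the least $i$ such that $N[c_i]$ contains a vertex $v$ lying on some shortest $s$–$t$ path. Together, $P(s,v)$ and $P(t,v)$ form a shortest $s$–$t$ path. By minimality of $i$, both are clear of $\{c_1,\dots,c_{i-1}\}$. Applying (2) twice gives
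$$d_H(s,t)\le d_H(s,c_i)+d_H(t,c_i)\le d(s,t)+2.$$

*Size.* Each nonempty prefix of the order is a sample. By Lemma 1(1) and a union bound over $i$, w.h.p. each path chosen for $c_{i+1}$ has volume $O(n\log n/i)$. A path $P$ chosen for $c_1$ has volume at most $3|N[P]|\le3n$. The total volume is thus $O(\sigma n\log^2n)$, and Lemma 1(2) gives $O(n\sqrt\sigma\log n)$ edges.

*Rounds.* Order the vertices by independent random $O(\log n)$-bit labels, breaking ties by identifier. W.h.p. there are no ties, and conditioned on this the order is uniform. Proceed as in Lemma 2, but let the downward sweep carry the least label in $N[P(s,v)]$. Each $c_i$ tests clearness by comparing that label with its own. $\square$

**Proof of (f).** Run Cover$(k)$, add all edges at uncovered vertices, and apply (e) to $S=C$. Covered vertices $x,y$ satisfy
$$d_H(x,y)\le2+d_H(c(x),c(y))\le4+d(c(x),c(y))\le d(x,y)+6.$$
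The ends of every path are present, so all pairs have error $+6$. The construction takes $O(k+D)$ rounds and w.h.p. has $O(n^2\log n/k+n\sqrt k\log n)$ edges. Take $k=n^{7/11}\log^{1/11}n$. $\square$

Taking $k=n^{2/3}/\log^{1/3}n$ instead recovers the spanner theorem of [8]: $O(n^{4/3}\log^{4/3}n)$ edges in $O(n^{2/3}/\log^{1/3}n+D)$ rounds.

The subsetwise corollary of [1] follows in all ranges from (a), (c), and from (b) and (d) with $\mathcal P=S\times S$. It needs (c) only for $\sigma>n^{7/10}/\log^{1/10}n$, where (c) takes $O(\sigma+D)$ rounds.

## 5. The standard routines

**Counting and sampling.** Elect a leader and build its BFS tree in $O(D)$ rounds [13]. Aggregation on this tree gives the counts, all subtree sizes, and a number $D'$ with $D\le D'\le2D$.

To draw a sample, give the root a quota equal to the required size. A vertex with quota $j$ and subtree size $a$ chooses $j$ of $a$ slots uniformly. One slot stands for the vertex itself, and each child has a block as large as its subtree. Each child receives the number of chosen slots in its block as its quota. By induction, the resulting set is uniform.

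**Trees and sweeps.** We use the pipelining of Lenzen and Peleg [14], with the timing rule described in [15, §2]. At each vertex $v$, sort $S$ by distance from $v$, breaking ties by identifier. Put
$$t_s(v)=d(s,v)+(\text{position of }s\text{ in this list}).$$
For fixed $v$, these are distinct integers between 1 and $M=|S|+D'$.

Let $u$ be the parent of $v$ in $T_s$. Moving from $u$ to $v$ increases the distance to $s$ by one, and increases every other distance by at most one. So every source preceding $s$ at $u$ also precedes it at $v$, and $t_s(u)<t_s(v)$.

Thus $v$ can send its message for $T_s$ in round $t_s(v)$ of a downward sweep, or in round $M+1-t_s(v)$ of an upward sweep. It handles at most one tree per round.

To find the distances initially, run Bellman–Ford with the same rule applied to current estimates. In round $t$, each vertex announces the source and estimate, if any, for which estimate plus position equals $t$. We claim, by induction on $t$, that $v$ announces the true $d(s,v)$ in round $t=t_s(v)$. Indeed, for $s$ and each source preceding it, $v$ either is that source or has already heard the true distance from its parent. No other source can overtake $s$, because estimates are never too small. So $s$ has its true estimate and position.

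After $M$ rounds, each vertex knows its neighbours' distances. It chooses its parents and notifies them in $|S|$ further rounds. This completes the proof of Theorem 1.

## 6. The lower bound

The arXiv version of [1] uses entropy to analyse a game in which Alice holds $p$ of $m$ elements and Bob must name $m/2$ elements that she does not hold. Counting is known to suffice for this game; see Chakrabarti, Ghosh and Stoeckl [16]. We apply the count directly to the network.

A fixed set of at most $m/2$ elements contains a uniformly random $p$-subset with probability at most $2^{-p}$. Suppose that, with probability at least $2/3$, the random subset lies in one of at most $2^b$ fixed sets of this kind. Then $2^{b-p}\ge2/3$, so
$$b\ge p-\log(3/2)\ge p/3.\tag{4}$$
Fixing the coins and applying (4) to the complements of Bob's outputs proves the communication bound of [1].

An *$(\alpha,\beta)$-pairwise spanner* satisfies $d_H(u,v)\le\alpha d(u,v)+\beta$ on the given pairs.

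**Theorem 2.** *Let $\alpha\ge1$, $\beta\ge0$, $g=3\alpha+\beta$ and $L=\lceil g\rceil$. Let $F$ be a graph with $\nu$ vertices, $m$ edges and no cycle of length at most $g-1$. For every $n>L\nu$ there is an $n$-vertex graph of diameter at most $2L$ with the following property. For $1\le p\le m$, any algorithm that, given $p$ pairs, outputs an $(\alpha,\beta)$-pairwise spanner with at most $m/2$ edges with probability at least $2/3$ needs $\Omega(p/(n\log n))$ rounds.*

*Proof.* Join each vertex $v$ of $F$ to a new vertex $z$ by its own path of $L$ edges. Let $v^*$ be the neighbour of $v$ on this path. Attach leaves to $z$ until there are $n$ vertices. Every vertex is within distance $L$ of $z$.

Choose a uniformly random set $A$ of $p$ edges of $F$, and demand the pairs $(u^*,v^*)$ for $uv\in A$. Each such pair has distance at most 3, so the spanner joins it by a path of length at most $g$. That path avoids $z$, since $2(L-1)>g$. It must therefore use $uv$, or $F$ would have a cycle of length at most $g-1$. So every correct output contains $A$.

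Fix coins for which the algorithm succeeds with probability at least $2/3$ over $A$. The vertices of $F$ belong to no demanded pair, so their outputs are determined by the messages arriving on the $\nu$ edges $v^*v$. After $T$ rounds there are only $2^{O(T\nu\log n)}$ possibilities for $E(H)\cap E(F)$. Apply (4) to those of size at most $m/2$. $\square$

For error $+2$ we have $g=5$. Choose a prime $r=\Theta(\sqrt n)$ with $10r^2<n$, and let $F$ be the incidence graph of the points and non-vertical lines of $\mathbb F_r^2$. It is bipartite, has no 4-cycle, and has $2r^2$ vertices and $r^3$ edges. This gives the $\Omega(p/(n\log n))$ bound of [1] at constant diameter, for $p\le\varepsilon n^{3/2}$ and spanners with at most $\varepsilon n^{3/2}$ edges, where $\varepsilon>0$ is a constant.

The general bounds of [1] follow from Theorem 2 whenever the high-girth graphs quoted there exist. We state the theorem in terms of $F$ because the edge count quoted in [1], $\Omega(\nu^{1+4/(3g-10)})$, cannot hold for every $g$: it exceeds the Moore bound for $g=4,5,7$.
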